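\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\IN}{IN}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
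\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}

\title{Depth and regularity functions of invariant chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Inc$-invariant chain, regularity, projective dimension, Cohen--Macaulay ring, edge ideal, undecidability}

\begin{document}

\begin{abstract}
We determine which functions occur as the regularity or the projective dimension along $\Inc$-invariant chains of graded ideals of bounded Krull dimension over a prime field. Up to a linear summand, they are exactly the bounded functions whose sublevel sets are described by the nonvanishing of determinants of matrices computable in linear space. The same class describes the bounded Cohen--Macaulay defects of arbitrary chains. Over every field, any set decidable in logarithmic space, such as the set of primes, can be encoded in the regularity of a chain with one row of variables, and in that of a chain of edge ideals with several rows. Consequently, no algorithm decides whether a chain is eventually Cohen--Macaulay, or whether its regularity or projective dimension is eventually linear.
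\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and let $R_n=\kk[x_{i,j}\mid i\in[c],\ j\in[n]]$ be a polynomial ring with $c$ rows and $n$ columns of variables. A chain of ideals $I_n\subseteq R_n$ is \emph{$\Inc$-invariant} if every increasing map $[m]\to[n]$, acting on the columns, sends $I_m$ into $I_n$. Such a chain is specified by finitely many polynomials \cite{AH07,Co67,HS12}. Nagel and R\"omer \cite{NR17} proved that its Hilbert series is rational and that $\dim R_n/I_n$ is eventually linear.

Le, Nagel, Nguyen and R\"omer conjectured that the projective dimension and the regularity of $I_n$ are eventually linear as well; see \cite[Conjecture~1.3]{LNNR1} and \cite[Conjecture~1.1]{LNNR2}. They established the regularity conjecture for Artinian chains. For $c=1$, both conjectures hold for symmetric monomial ideals \cite{Mu,Ra} and for edge ideals \cite{HHLNN,HNT}. Again for $c=1$, Le and Nguyen \cite{LN} settled the projective dimension conjecture for saturated monomial chains, and showed that $\reg(I_n)/n$ converges for all monomial chains. Hoang, Koley and Le \cite{HKL}, who record both conjectures as open, recently proved that many invariants of the graphs underlying chains of edge ideals are eventually quasi-polynomial. A related question \cite[Problem~7.1]{JLR} asks for a characterization of the chains that are eventually Cohen--Macaulay; several families of graphs are treated in \cite{AGJ}.

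These questions are instances of the following problem.

\begin{prob}\label{prob:main}
Which functions of $n$ occur as the regularity, the projective dimension, or the Cohen--Macaulay defect along an $\Inc$-invariant chain of graded ideals?
\end{prob}

For the depth of powers of an ideal, the analogous problem was solved in \cite{HNTT}, where the answer is the class of all eventually constant nonnegative functions. For invariant chains the answer is a complexity class. Call $S\subseteq\N$ \emph{$\kk$-determinantal} if
\[
S=\{n\mid \det A_n\ne0\text{ in }\kk\},
\]
where the $A_n$ are square integer matrices with bounded entries that can be printed using $O(n)$ work space. Every set decidable in space $O(n)$ is of this form. A bounded function $g\colon\N\to\Z$ is \emph{$\kk$-determinantal} if all the sets $\{n\mid g(n)\le t\}$ are.

Our first result solves Problem~\ref{prob:main} for chains of \emph{bounded dimension}, that is, chains for which $\dim R_n/I_n$ is bounded. Every nonzero chain with $c=1$ has this property.

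\begin{thm}[Theorem~\ref{thm:class}]\label{thm:intro1}
Let $\kk$ be a prime field. For $f\colon\N\to\Z$, the following are equivalent:
\begin{enumerate}
\item $f(n)-\reg(R_n/I_n)$ is eventually linear for some chain of bounded dimension;
\item $f(n)-\pd(R_n/I_n)$ is eventually linear for some chain of bounded dimension;
\item $f$ is the sum of a linear function and a bounded $\kk$-determinantal function.
\end{enumerate}
\end{thm}

Here the number of rows is arbitrary, and linear functions have integer coefficients. One part of the theorem is a positive statement that holds over every field: in bounded dimension, $\reg(I_n)=an+O(1)$ for an integer $a$ (Theorem~\ref{thm:bounded}). It requires no grading other than the standard one. We do not know whether the hypothesis on the dimension can be removed from it. For the Cohen--Macaulay property, no such hypothesis is needed.

\begin{thm}[Theorem~\ref{thm:CM}]
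Let $\kk$ be a prime field. A bounded function $g\colon\N\to\Z_{\ge0}$ eventually equals $\dim R_n/I_n-\depth R_n/I_n$ for some chain if and only if it is $\kk$-determinantal. In particular, the sets $\{n\mid R_n/I_n\text{ is Cohen--Macaulay}\}$ are, up to finitely many elements, exactly the $\kk$-determinantal sets.
\end{thm}

Thus the deviation from linearity need not even be periodic. The chains in \cite{HHLNN,HKL,HNT} are subject to two restrictions: they have one row, and they consist of edge ideals. Neither restriction alone controls the regularity. Write $\one_S$ for the indicator function of $S$.

\begin{thm}[Theorems~\ref{thm:one-row} and~\ref{thm:edge}]
Let $\kk$ be any field, and let $S\subseteq\N$ be decidable in space $O(\log n)$.
\begin{enumerate}
\item There are a chain with $c=1$ and an integer $b$ such that, for $n\gg0$,
\[
\reg(R_n/I_n)=b+\one_S(n)\quad\text{and}\quad\pd(R_n/I_n)=n-1+\one_S(n).
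\]
\item There are a chain of edge ideals and an integer $d$ such that $\reg(R_n/I_n)=d+\one_S(n)$ for $n\gg0$.
\end{enumerate}
\end{thm}

Our constructions are effective. This rules out an algorithmic answer to \cite[Problem~7.1]{JLR}.

\begin{thm}[Theorem~\ref{thm:undec}]
Over a prime field, no algorithm decides from the generators of a chain whether it is eventually Cohen--Macaulay, whether its regularity is eventually linear, or whether its projective dimension is eventually linear. The last two problems are undecidable already for $c=1$.
\end{thm}

Encoding computations in ideals goes back to Mayr and Meyer \cite{MM}. Using the length of a system with fixed local rules as the only input is an idea familiar from Gottesman and Irani \cite{GI}. The obstacle in our setting is that an invariant chain is closed under the insertion of columns, which separates neighboring cells of a tape. We avoid it by putting into the ideal the orthogonal complements of the transition rules, one on each coordinate axis. The computation then determines the local cohomology.

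Section~\ref{sec:pre} fixes notation. Section~\ref{sec:bounded} proves the asymptotic formula in bounded dimension. Section~\ref{sec:machine} contains the main construction, and Section~\ref{sec:class} completes the classification. One row of variables, edge ideals, and decision problems are the subjects of Sections~\ref{sec:one-row}, \ref{sec:edge}, and~\ref{sec:undec}. Two normal forms for machines are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

We write $\N$ for the positive integers and $[n]=\{1,\dots,n\}$. Increasing maps are always strictly increasing. Our reference for commutative algebra is \cite{Ei}.

\subsection{Invariant chains}

An increasing map $\pi\colon[m]\to[n]$ induces the homomorphism $R_m\to R_n$ with $x_{i,j}\mapsto x_{i,\pi(j)}$. By a \emph{chain} we mean an $\Inc$-invariant chain of proper graded ideals. We use the following known results.
\begin{itemize}
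\item[(F1)] For every $\Inc$-invariant chain of ideals, proper or not, there is an $r$ such that the images of $I_r$ generate $I_n$ for all $n\ge r$; see \cite{HS12} and \cite[Corollary~5.4]{NR17}. The least such $r$ is the \emph{stability index}.
\item[(F2)] There is a monomial order with $\ini(\pi f)=\pi(\ini f)$ for all $\pi$ and $f$. The initial ideals of a chain then form a chain \cite[Lemma~7.1]{NR17}.
\item[(F3)] The function $\dim R_n/I_n$ is eventually linear \cite[Theorem~7.10]{NR17}.
\item[(F4)] The function $\reg(R_n/I_n)$ has a linear upper bound. It is eventually linear if the rings $R_n/I_n$ are Artinian \cite[Corollaries~4.6 and~6.5]{LNNR2}.
\end{itemize}
If $c=1$ and $I_r\ne0$, then the radical of $\ini(I_n)$ contains all squarefree monomials of degree $r$. Hence the chain has bounded dimension.

The \emph{product} of two chains is obtained by placing them in disjoint sets of rows and adding the ideals. The quotient rings are tensored over $\kk$, so their dimensions, depths, and regularities add.

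\subsection{Determinantal sets}

Space bounds refer to the work tape of a deterministic Turing machine, and are measured in terms of the integer $n$ itself. A sequence $(A_n)$ of integer matrices is \emph{uniform} if its entries are bounded independently of $n$ and $A_n$ can be printed in space $O(n)$. The size of $A_n$ is then $2^{O(n)}$. Thus $S$ is $\kk$-determinantal if it is the set of $n$ for which $A_n$ is invertible over $\kk$, for a uniform sequence of square matrices. Changing finitely many elements of $S$ does not affect this property.

In positive characteristic we need one fact from complexity theory.
\begin{itemize}
\item[(F5)] Fix a prime $p$. Consider a property of finite lists of matrices over $\F_p$ that can be decided in logarithmic space given their ranks. Then there is a map from lists to square matrices over $\F_p$, computable in logarithmic space, such that a list has the property exactly when its image is invertible.
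\end{itemize}
In (F5), space is logarithmic in the length of the input. The statement combines three results: rank over $\F_p$ lies in the class $\mathrm{Mod}_p\mathrm L$ \cite{BDHM}; this class is closed under logspace Turing reductions \cite{HRV}; and the path counts defining the class are determinants \cite{Va}.

\subsection{Machines}

\begin{defn}
A \emph{machine} has a finite alphabet $\Sigma$, a finite set $Q$ of states, and $d\ge1$ heads. Every state $q$ has an \emph{active head} $s(q)\in[d]$ and one instruction of either of two kinds.
\begin{itemize}
\item A \emph{moving} instruction $(\epsilon,q',q'')$, with $\epsilon=\pm1$, moves the active head by $\epsilon$ and enters $q'$. If this would take the head off the tape, the head stays and the machine enters $q''$.
\item A \emph{writing} instruction consists of integers $\gamma(a,q;a',q')$. It replaces the letter $a$ under the active head and the state $q$ by the formal sum $\sum\gamma(a,q;a',q')(a',q')$. The zero sum means that the machine halts.
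\end{itemize}
A \emph{counter machine} is a machine with $|\Sigma|=1$ whose writing instructions are all zero.
\end{defn}

The \emph{configurations} on $n$ cells are the elements of $\Sigma^n\times Q\times[n]^d$. The instructions define a linear operator $P_n$ on their span. The \emph{transition graph} has an arrow $\omega\to\omega'$ whenever $\omega'$ occurs in $P_n\omega$. We call the machine \emph{restless} if, for all $n\ge2$, some head changes position along every directed cycle of this graph. Loops count as cycles.

The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem:tape}
For every uniform sequence $(A_n)$ of square matrices, there is a restless machine with one head such that $\det(1-P_n)=\det A_n$ for all $n\ge2$.
\end{lem}

\begin{lem}\label{lem:counter}
If $S$ is decidable in space $O(\log n)$, then there is a restless counter machine whose transition graph, for $n\gg0$, has a directed cycle if and only if $n\in S$.
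\end{lem}

A configuration of a counter machine has at most one successor. Hence $\det(1-P_n)$ is $0$ if there is a directed cycle and $1$ otherwise.

\section{Chains of bounded dimension}\label{sec:bounded}

In this section we compare a chain of bounded dimension with an Artinian one. Let $X_n$ be the set of variables of $R_n$. For a graded ideal $J\subseteq R_n$, set
\[
\tau_N(J)=\reg\bigl(R_n/(J+\langle x^N\mid x\in X_n\rangle)\bigr).
\]
This is the top degree of an Artinian ring. It is therefore nondecreasing in $N$ and nonincreasing in $J$. The zero ring has regularity $-\infty$ and dimension $-1$.

\begin{thm}\label{thm:bounded}
Let $(I_n)$ be a chain with $\dim R_n/I_n\le\delta$ for all $n$. Then there are $N,C\in\N$ such that
\[
\tau_N(I_n)-\delta(N-1)\le\reg(R_n/I_n)\le\tau_N(I_n)+C\quad\text{for all }n.
\]
In particular, $\reg(R_n/I_n)=an+O(1)$ for some integer $a$.
\end{thm}

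As in \cite{LNNR2,NR17}, we filter by colon ideals with respect to a variable. Here the variable has to range over all columns, so we keep track of its position. A \emph{family with $s$ marks} consists of graded ideals $J_{n,\bu}\subseteq R_n$, for $n\in\N$ and $\bu\in X_n^s$, such that $\pi(J_{m,\bu})\subseteq J_{n,\pi\bu}$ for all increasing $\pi\colon[m]\to[n]$. Unit ideals are allowed.

\begin{lem}\label{lem:acc}
For every family with $s\ge1$ marks, there is an $N$ such that $J_{n,\bu}:u_s^N=J_{n,\bu}:u_s^\infty$ for all $n$ and $\bu$.
\end{lem}

\begin{proof}
The ideals $J^e_{n,\bu}=J_{n,\bu}:u_s^e$ form a family for each $e$. For $k\in[s]$ and $x\in X_n$, place a new variable $t_{k,x}$ in the column of $x$. Let $\widetilde J^e_n$ be generated by all products $t_{1,u_1}\cdots t_{s,u_s}f$ with $f\in J^e_{n,\bu}$. One recovers $J^e_{n,\bu}$ from $\widetilde J^e_n$ by taking coefficients of $t_{1,u_1}\cdots t_{s,u_s}$.

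The sequences $(\widetilde J^e_n)_n$ are $\Inc$-invariant and increase with $e$. By (F1), their union is generated by the images of finitely many polynomials. It therefore equals $(\widetilde J^N_n)_n$ for some $N$.
\end{proof}

\begin{lem}\label{lem:upper}
For every family with $\dim R_n/J_{n,\bu}\le\delta$ for all $n$ and $\bu$, there are $N,C$ such that $\reg(R_n/J_{n,\bu})\le\tau_N(J_{n,\bu})+C$ for all $n$ and $\bu$.
\end{lem}

\begin{proof}
We use induction on $\delta$, for all numbers of marks at once. The case $\delta=-1$ is trivial. Write $R=R_n$ and $J=J_{n,\bu}$. Adding a mark on which $J$ does not depend, we obtain from Lemma~\ref{lem:acc} an $N_1$ with $J:x^{N_1}=J:x^\infty$ for all $n$, $\bu$ and $x\in X_n$.

Order the variables first by column and then by row, and set
\[
J'_x=\bigl(J+\langle y^{N_1}\mid y<x\rangle\bigr):x^{N_1}.
\]
Adding the powers $x^{N_1}$ to $J$ one at a time filters $R/J$ by the modules $(R/J'_x)(-N_1)$ and one Artinian ring. Thus
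\begin{equation}\label{eq:first}
\reg(R/J)\le\max\bigl\{\tau_{N_1}(J),\ N_1+\max_x\reg(R/J'_x)\bigr\}.
\end{equation}
The ideals $J'_x$ form a family with the additional mark $x$. Choose $N_2$ for it by Lemma~\ref{lem:acc}, and put $J''_{x,e}=(J'_x:x^e)+\langle x\rangle$. There are exact sequences
\[
0\to\bigl(R/(J'_x:x^{e+1})\bigr)(-1)\to R/(J'_x:x^e)\to R/J''_{x,e}\to0,
\]
and $x$ is a nonzerodivisor on $R/(J'_x:x^{N_2})$. It follows that
\begin{equation}\label{eq:second}
\reg(R/J'_x)\le\max_{0\le e\le N_2}\bigl(e+\reg(R/J''_{x,e})\bigr).
\end{equation}

Now $J''_{x,e}$ contains $(J:x^\infty)+\langle x\rangle$, so $\dim R/J''_{x,e}\le\delta-1$. The induction hypothesis, applied to the $N_2+1$ families $J''_{x,e}$, gives $N_3$ and $C'$ with
\[
\reg(R/J''_{x,e})\le\tau_{N_3}(J''_{x,e})+C'\le\tau_{N_3}(J)+C'.
\]
By \eqref{eq:first} and \eqref{eq:second}, we may take $N=\max\{N_1,N_3\}$.
\end{proof}

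\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The upper bound is Lemma~\ref{lem:upper} without marks. For the lower bound we may assume that $\kk$ is infinite. Let $M$ be a finitely generated graded $R_n$-module of positive dimension, and let $g$ be a general linear combination of the powers $x^N$. Then $0:_Mg$ has finite length, so $\reg(M/(0:_Mg))\le\reg M$. The sequence
\[
0\to\bigl(M/(0:_Mg)\bigr)(-N)\to M\to M/gM\to0
\]
gives $\reg(M/gM)\le\reg M+N-1$. Starting from $R_n/I_n$, we reach an Artinian ring in at most $\delta$ steps, and its top degree is at least $\tau_N(I_n)$. This proves the lower bound. Finally, $\tau_N(I_n)$ is eventually linear by (F4).
\end{proof}

\begin{prob}
Is $\reg(R_n/I_n)=an+O(1)$ for every chain of graded ideals, with no assumption on the dimension?
\end{prob}

\section{Chains associated with machines}\label{sec:machine}

The goal of this section is the following realization theorem, valid over every field.

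\begin{thm}\label{thm:realize}
Let $(A_n)$ be a uniform sequence of square matrices. There is a chain $(I_n)$ of stability index at most $5$, generated in degrees at most $4$, such that for all $n\ge2$ one has $\dim R_n/I_n=1$ and
\[
\bigl(\depth R_n/I_n,\ \reg(R_n/I_n)\bigr)=
\begin{cases}
(1,\,n+2)&\text{if }\det A_n\ne0\text{ in }\kk,\\
(0,\,n+3)&\text{if }\det A_n=0\text{ in }\kk.
\end{cases}
\]
\end{thm}

\begin{ex}
Matrices of size $1$ give a chain for which $R_n/I_n$, $n\ge2$, is Cohen--Macaulay exactly when $n$ is prime. If $A_n=2C_n-1$, where $C_n$ is the matrix of an $n$-cycle, then $R_n/I_n$ is Cohen--Macaulay exactly when $2^n\ne1$ in $\kk$.
\end{ex}

We first distribute the steps of a machine among the columns. For later use, the number $d$ of heads is arbitrary. We add to each configuration an \emph{anchor} $k\in[n]$, which must jump to the active head before an instruction is carried out. Its purpose is to make each step change the set of occupied cells in at most one column.

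Let $Y_n$ be the $\kk$-vector space with basis $[a,q,\bh,k]$, where $a\in\Sigma$, $q\in Q$, $\bh\in[n]^d$ and $k\in[n]$. Fix $j\in[n]$, think of $a$ as the letter in cell $j$, and write $h=h_{s(q)}$. The \emph{relations of column $j$} are the following vectors:
\begin{itemize}
\item[(R1)] $[a,q,\bh,j]-[a,q,\bh,h]$, if $h\ne j$;
\item[(R2)] $[a,q,\bh,h]-[a,q',\bh',h]$, if $q$ has the instruction $(\epsilon,q',q'')$ and $h+\epsilon=j$, where $\bh'$ arises from $\bh$ by moving head $s(q)$ to $j$;
\item[(R3)] $[a,q,\bh,j]-[a,q'',\bh,j]$, if $q$ has the instruction $(\epsilon,q',q'')$, $h=j$ and $j+\epsilon\notin[n]$;
\item[(R4)] $[a,q,\bh,j]-\sum\gamma(a,q;a',q')[a',q',\bh,j]$, if $q$ has a writing instruction and $h=j$.
\end{itemize}
Let $V_{n,j}\subseteq Y_n$ be their orthogonal complement. Orthogonality always refers to the bilinear form for which the given basis is orthonormal. Increasing maps act on the spaces $Y_n$ through $\bh$ and $k$.

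\begin{lem}\label{lem:inv}
If $\pi\colon[m]\to[n]$ is increasing and $\pi(i)=j$, then $\pi(V_{m,i})\subseteq V_{n,j}$. Moreover, for fixed $n\ge m\ge d+4$, the space $V_{n,j}$ is the sum of these images.
\end{lem}

\begin{proof}
For $H\subseteq[n]\setminus\{j\}$, let $Y_n^H$ be spanned by the basis vectors with $\{h_1,\dots,h_d,k\}\setminus\{j\}=H$. Every relation of column $j$ lies in a single $Y_n^H$. Hence $V_{n,j}$ is the direct sum of the spaces $V_{n,j}\cap Y_n^H$ with $|H|\le d+1$. The same applies to column $i$ in $Y_m$.

The map $\pi$ identifies $Y_m^H$ with $Y_n^{\pi(H)}$. If $\pi(h)+\epsilon=j$, then $h+\epsilon=i$; and if $j+\epsilon\notin[n]$, then $i+\epsilon\notin[m]$. So every relation in $Y_n^{\pi(H)}$ comes from a relation in $Y_m^H$, which proves the inclusion.

If the image of $\pi$ contains $\{j-1,j+1\}\cap[n]$, then the two implications are equivalences, and the two sets of relations correspond exactly. When $m\ge d+4$, any set of at most $d+1$ cells lies in the image of such a map $\pi$. This proves the second assertion.
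\end{proof}

Let $E_n$ be the space with the anchored configurations as its basis. Separating the letter in cell $j$ from the other letters gives
\begin{equation}\label{eq:split}
E_n=Y_n\otimes(\kk^\Sigma)^{\otimes(n-1)}.
\end{equation}
Using this decomposition, put $W_{n,j}=V_{n,j}\otimes(\kk^\Sigma)^{\otimes(n-1)}\subseteq E_n$.

\begin{lem}\label{lem:square}
Let the machine be restless and let $n\ge2$. The source and target of the natural map
\[
\phi_n\colon E_n\longrightarrow\bigoplus_{j=1}^nE_n/W_{n,j}
\]
have the same dimension, and $\phi_n$ is bijective if and only if $\det(1-P_n)\ne0$ in $\kk$.
\end{lem}

\begin{proof}
Extend the relations of column $j$ to $E_n$ by filling the other cells with letters in all possible ways. They span the space $U_j=W_{n,j}^\perp$. Every anchored configuration $\xi$ is the first term of exactly one relation, among all columns. Write this relation as $\xi-\widetilde P\xi$, and let $\Omega_j$ be the set of $\xi$ whose relation belongs to column $j$.

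We claim that the transition graph of $\widetilde P$ has no directed cycle inside $\Omega_j$. Two steps of type (R1) are never consecutive. So forgetting the anchor would turn such a cycle into a closed walk of positive length for $P_n$, along which some head moves. But a step of column $j$ can move a head only into cell $j$, never out of it. This proves the claim.

The submatrix of $1-\widetilde P$ indexed by $\Omega_j$ is thus unipotent, and the relations of column $j$ form a basis of $U_j$. In these bases, the dual $\bigoplus_jU_j\to E_n$ of $\phi_n$ is the square matrix $1-\widetilde P$. Factoring out the relations (R1) amounts to forgetting the anchor, and turns the other relations into the vectors $\omega-P_n\omega$. Hence $\coker(1-\widetilde P)\cong\coker(1-P_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Take the machine of Lemma~\ref{lem:tape}, so that $d=1$. Column $j$ of $R_n$ consists of the variables
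\[
x_j,\qquad z_j,\qquad y_{a,j}\ \ (a\in\Sigma),\qquad w_{q,j}\ \ (q\in Q).
\]
Let
\[
T=\kk[y,z,w]\Big/\Bigl(\langle z\rangle^2+\langle w\rangle^2+\sum_{j=1}^n\langle y_{a,j}\mid a\in\Sigma\rangle^2\Bigr),
\]
where $\langle z\rangle$ and $\langle w\rangle$ are generated by all variables with these names. This is a tensor product of $n+2$ algebras whose maximal ideals are nonzero with square zero. Its socle is therefore its top component $T_{n+2}$. The monomials $y_{a_1,1}\cdots y_{a_n,n}z_hw_{q,k}$ identify $T_{n+2}$ with $E_n$.

Regard $V_{n,j}$ as a space of cubic forms via $[a,q,h,k]\mapsto y_{a,j}z_hw_{q,k}$, and define $I_n$ by
\[
M=R_n/I_n=T[x_1,\dots,x_n]\Big/\Bigl(\langle x_ix_j\mid i<j\rangle+\sum_{j=1}^n\langle x_jV_{n,j}\rangle\Bigr).
\]
By Lemma~\ref{lem:inv}, this is a chain of stability index at most $5$.

Put $L_j=V_{n,j}T$. By \eqref{eq:split}, its top component is $W_{n,j}$. As a vector space,
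\[
M=T\oplus\bigoplus_{j=1}^n\bigoplus_{e\ge1}x_j^e\,(T/L_j),
\]
so $\dim M=1$. Multiplication by $\ell=x_1+\dots+x_n$ maps the part of $x$-degree $e$ bijectively onto the part of $x$-degree $e+1$ when $e\ge1$. For $e=0$ it is the natural map $\Phi\colon T\to\bigoplus_jT/L_j$. Hence
\begin{equation}\label{eq:ell}
0:_M\ell=\ker\Phi\quad\text{and}\quad M/\ell M\cong T\oplus(\coker\Phi)(-1)
\end{equation}
as graded vector spaces. Since $0:_M\ell$ has finite length, $M$ has depth $1$ exactly when $\Phi$ is injective. Moreover, by \cite[Proposition~20.20]{Ei}, $\reg M$ is the largest degree occurring in \eqref{eq:ell}.

The top component of $\Phi$ is $\phi_n$. The ideal $\ker\Phi$ is nonzero exactly when it meets the socle, that is, when $\phi_n$ is not injective. Also, $\reg M=n+2$ if $\phi_n$ is surjective, and $\reg M=n+3$ otherwise. Lemma~\ref{lem:square} completes the proof.
\end{proof}

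\section{Depth and regularity functions}\label{sec:class}

Throughout this section $\kk$ is a prime field. We prove the two classification theorems.

\begin{thm}\label{thm:class}
The three conditions of Theorem~\ref{thm:intro1} are equivalent. More precisely, for every bounded $\kk$-determinantal function $g\ge0$, there are $s\in\N$ and a chain such that, for all $n\ge2$,
\begin{equation}\label{eq:g}
\dim R_n/I_n=s,\qquad\depth R_n/I_n=s-g(n),\qquad\reg(R_n/I_n)=s(n+2)+g(n).
\end{equation}
\end{thm}

\begin{thm}\label{thm:CM}
A bounded function $g\ge0$ eventually equals $\dim R_n/I_n-\depth R_n/I_n$ for some chain if and only if it is $\kk$-determinantal. A set agrees with $\{n\mid R_n/I_n\text{ is Cohen--Macaulay}\}$ for some chain, up to finitely many elements, if and only if it is $\kk$-determinantal.
\end{thm}

The missing ingredient is a converse to Theorem~\ref{thm:realize}.

\begin{prop}\label{prop:converse}
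For every chain and every linear function $\lambda$, the sets
\[
\{n\mid\pd(R_n/I_n)\le\lambda(n)\}\quad\text{and}\quad\{n\mid\reg(R_n/I_n)\le\lambda(n)\}
\]
are $\kk$-determinantal.
\end{prop}

\begin{proof}
By (F4) and the syzygy theorem, there is a $D$ with $\beta_{i,j}(R_n/I_n)=0$ for $j>Dn$. So each condition says that $\beta_{i,j}(R_n/I_n)=0$ for an explicit list of pairs with $i\le cn$ and $j\le Dn$.

Let $r$ be the stability index of $(\ini(I_n))$, and fix a homogeneous Gr\"obner basis of $I_r$ with integer coefficients. By (F2), its images form a Gr\"obner basis of $I_n$ for $n\ge r$. For every monomial in $\ini(I_n)$, take the first of these images whose initial monomial divides it, and multiply by the quotient. This gives a $\kk$-basis of $I_n$.

Let $K_\bullet$ be the Koszul complex of the variables of $R_n$, and fix a degree $j\le Dn$. Denote by $\partial_i$ the matrix of $(K_i)_j\to(K_{i-1})_j$. Let $B_i$ be the matrix whose columns are the resulting basis of $(I_nK_i)_j$. Monomials of degree at most $Dn$, sets of variables, and increasing maps $[r]\to[n]$ are all encoded by strings of length $O(n)$, with exponents written in unary. Hence these matrices can be printed in space $O(n)$, and their entries are bounded.

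The number $\beta_{i,j}$ is the dimension of $\{v\mid\partial_iv\in\operatorname{im}B_{i-1}\}$ modulo $\operatorname{im}\partial_{i+1}+\operatorname{im}B_i$. Thus
\[
\beta_{i,j}=\dim(K_i)_j-\operatorname{rk}(\partial_i\mid B_{i-1})+\operatorname{rk}B_{i-1}-\operatorname{rk}(\partial_{i+1}\mid B_i).
\]
If $\kk=\F_p$, apply (F5) to the list of these matrices. The list has length $2^{O(n)}$, so the resulting square matrix can be printed in space $O(n)$.

If $\kk=\Q$, then $\beta_{i,j}=0$ exactly when no nonzero $v$ with $\partial_iv\in\operatorname{im}B_{i-1}$ is orthogonal to $\operatorname{im}\partial_{i+1}+\operatorname{im}B_i$. As $B_{i-1}$ is injective, this says that
\[
Z=\begin{pmatrix}\partial_i&-B_{i-1}\\ \partial_{i+1}^{\mathsf T}&0\\ B_i^{\mathsf T}&0\end{pmatrix}
\text{ is injective, or equivalently that }
\begin{pmatrix}1&Z\\ Z^{\mathsf T}&0\end{pmatrix}
\text{ is invertible.}
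\]
Take for $A_n$ the block diagonal sum of the latter matrices over the listed pairs $(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose $0\le g\le s$ with $s\ge1$. For $t=0,\dots,s-1$, apply Theorem~\ref{thm:realize} to matrices that are invertible exactly when $g(n)\le t$. For each $n\ge2$, exactly $g(n)$ of the resulting $s$ rings have depth $0$. The product of these chains satisfies \eqref{eq:g}. Together with the Auslander--Buchsbaum formula, this shows that (iii) implies (i) and (ii).

Conversely, consider a chain of bounded dimension. Its projective dimension is $cn+O(1)$, and its regularity is $an+O(1)$ by Theorem~\ref{thm:bounded}. Both error terms are $\kk$-determinantal by Proposition~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
The defect is at most $t$ exactly when $\pd(R_n/I_n)\le cn-\dim R_n/I_n+t$. So necessity follows from (F3) and Proposition~\ref{prop:converse}. Sufficiency follows from \eqref{eq:g} and Theorem~\ref{thm:realize}.
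\end{proof}

\section{One row of variables}\label{sec:one-row}

In this section $\kk$ is arbitrary and $R_n=\kk[x_1,\dots,x_n]$.

\begin{thm}\label{thm:one-row}
Let $S$ be decidable in space $O(\log n)$. There are a chain of ideals $I_n\subseteq R_n$ and an integer $b$ such that, for $n\gg0$,
\[
\reg(R_n/I_n)=b+\one_S(n)\quad\text{and}\quad\depth R_n/I_n=1-\one_S(n).
\]
\end{thm}

We replace the auxiliary variables of Section~\ref{sec:machine} by forms in the $x_j$ that behave like free generators along the coordinate axes. Put $\fa_n=\langle x_ix_j\mid1\le i<j\le n\rangle$.

\begin{lem}\label{lem:forms}
Let $(e_\theta)_{\theta\in\Theta}$ be a finite family of integers with $3\le e_\theta\le e$. Let $\fb_n\subseteq R_n$ be generated by the squarefree monomials of degree $e+2$. There are forms $f_\theta\in R_{e_\theta}$ of a common degree $L>0$ with the following property. If
\[
\sum_{\theta,\sigma}g_{\theta,\sigma}\,\sigma(f_\theta)\in\fb_n,
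\]
where $g_{\theta,\sigma}\in R_n$ and $\sigma$ runs over the increasing maps $[e_\theta]\to[n]$, then every $g_{\theta,\sigma}$ lies in $\fa_n$.
\end{lem}

\begin{proof}
A \emph{pattern} consists of an element $\theta$ and the order type of a pair $(F,j)$, where $F\subseteq\N$ has $e_\theta$ elements and $j\in\N$. We allow $j\in F$. There are finitely many patterns. For each one, choose a sequence $\alpha$ of distinct nonnegative integers, indexed by $F\cup\{j\}$, with $\alpha_j=0$. We require that no two subsequences of the same length at least $3$, taken from different patterns or from different index sets, be related by an affine map $\Q\to\Q$.

Such a choice exists. Start with independent rational entries, subject only to the open condition that $\alpha_j$ is the smallest entry of its sequence. Of two subsequences as above, one has an entry not occurring in the other, so an affine relation between them is a proper algebraic condition. Avoid these finitely many conditions, then translate each sequence and clear denominators.

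For a subsequence $\beta$ of length $l\ge3$, let $\fp_\beta$ be the kernel of $R_l\to\kk[u,t]$, $x_i\mapsto ut^{\beta_i}$. This is a graded prime of dimension $2$ containing no variable. Its binomials determine $\beta$ up to an affine map. Hence, for fixed $l$, these primes are pairwise incomparable.

Call $\beta$ \emph{reserved for $\theta$} if it is the subsequence indexed by $F$ in a pattern belonging to $\theta$. By prime avoidance there is a form $f_\theta$, divisible by $x_1\cdots x_{e_\theta}$, such that for $\beta$ of length $e_\theta$ we have $f_\theta\notin\fp_\beta$ exactly when $\beta$ is reserved for $\theta$. Multiplying by powers of $x_1$ makes the degrees equal.

Now consider a relation as in the statement, and fix $\theta$, $\sigma$ and $j\in[n]$. Let $F$ be the image of $\sigma$, and let $\alpha$ belong to the pattern of $\theta$ and $(F,j)$. Substitute $ut^{\alpha_i}$ for $x_i$ when $i\in F\cup\{j\}$, and $0$ otherwise. This kills $\fb_n$ and every $\sigma'(f_{\theta'})$ with $(\theta',\sigma')\ne(\theta,\sigma)$, but it does not kill $\sigma(f_\theta)$. So it kills $g_{\theta,\sigma}$. Setting $t=0$ gives $g_{\theta,\sigma}\in\langle x_i\mid i\ne j\rangle$. The intersection of these ideals over $j$ is $\fa_n$.
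\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-row}]
Apply Lemma~\ref{lem:counter} to $\{m\mid m+4\in S\}$, and write $n=m+4$. Since $|\Sigma|=1$, we have $E_m=Y_m$ and $W_{m,j}=V_{m,j}$. Place $E_m$ in degree $0$ and set
\[
M_m=(E_m\otimes R_m/\fa_m)\Big/\sum_{j=1}^mR_m\,x_jV_{m,j}.
\]
The computation \eqref{eq:ell} applies with $E_m$ and $\phi_m$ in place of $T$ and $\Phi$. By Lemma~\ref{lem:square}, for $n\gg0$ the nonzero module $M_m$ has dimension at most $1$, depth $1-\one_S(n)$, and regularity $\one_S(n)$. For an integer $K$ to be chosen later, let
\[
N_n=M_m\otimes\kk[x_n]/\langle x_n^K\rangle.
\]
This is an $R_n$-module on which $x_{m+1},x_{m+2},x_{m+3}$ act as zero. It is annihilated by $\fa_{n-1}$.

A \emph{shape} is an anchored configuration in which every cell carries a head or the anchor. There are finitely many shapes, and each anchored configuration is the image of a unique shape under a unique increasing map. If the shape $\theta$ has $l$ cells, put $e_\theta=l+3$. Apply Lemma~\ref{lem:forms} with $e=d+4$, and let
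\[
J_n=\fb_{n-1}R_n+\langle\sigma(f_\theta)\mid\theta\text{ a shape},\ \sigma\colon[e_\theta]\to[n-1]\text{ increasing}\rangle.
\]
Define a surjection $\psi_n\colon J_n\to N_n(-L)$ as follows. If the last three values of $\sigma$ are $m+1,m+2,m+3$, send $\sigma(f_\theta)$ to the image of $\theta$ under $\sigma|_{[l]}$. Send all other generators to zero. By Lemma~\ref{lem:forms}, applied to the coefficients of the powers of $x_n$, this defines an $R_n$-linear map. Put $I_n=\ker\psi_n$ for $n\ge5$, and $I_n=0$ for $n\le4$.

To check invariance, let $\pi\colon[n]\to[n+1]$ be the increasing map that omits the value $i$. Clearly $\pi(J_n)\subseteq J_{n+1}$. If $i\le m+1$, then $\pi$ shifts the last four columns by one. By Lemma~\ref{lem:inv} it induces a map $N_n\to N_{n+1}$, and $\psi_{n+1}\pi=\pi\psi_n$. If $i>m+1$, then the third last value of any $\pi\sigma$ is at most $m+1$, so $\psi_{n+1}\pi=0$. In both cases $\pi(I_n)\subseteq I_{n+1}$.

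Now consider the exact sequence
\[
0\to N_n(-L)\to R_n/I_n\to R_n/J_n\to0.
\]
The variable $x_n$ is regular on $R_n/J_n$. Hence $R_n/I_n$ has positive depth exactly when $N_n$ does. Its depth is at most $\dim N_n\le1$, which proves the formula for the depth.

The ideals $J_n\cap R_{n-1}$ form a chain that does not depend on $K$. They contain $\fb_{n-1}$, so their quotients have dimension at most $e+1$, and $\tau_N\le(e+1)(N-1)$ for every $N$. By Theorem~\ref{thm:bounded}, $\reg(R_n/J_n)$ is bounded by a constant $b_0$. Choose $K$ with $b=L+K-1>b_0+1$. Then $\reg(R_n/I_n)=\reg N_n(-L)=b+\one_S(n)$.
\end{proof}

The stability index of this chain is at most $e+6$. Indeed, $I_n$ is generated by $\fb_{n-1}$, the forms $\sigma(f_\theta)$ sent to zero, and lifts of the defining relations of $N_n$. By Lemma~\ref{lem:inv}, these can be chosen to come from the last four columns and at most $e+2$ others.

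\section{Edge ideals}\label{sec:edge}

We now consider graphs $G_n$ on $[c]\times[n]$ whose edge ideals $I(G_n)$ form a chain. For $c=1$ these are the chains of graphs of \cite{HKL}. Let $\IN(G_n)$ denote the independence complex.

\begin{thm}\label{thm:edge}
Let $S$ be decidable in space $O(\log n)$. There are $c,d\in\N$ and a chain of graphs $G_n$ on $[c]\times[n]$, of stability index at most $5$ and independence number at most $d+1$, such that over every field
\[
\reg(R_n/I(G_n))=d+\one_S(n)\quad\text{for }n\gg0.
\]
\end{thm}

\begin{proof}
Take the counter machine of Lemma~\ref{lem:counter}. Adding an idle head, we may assume $d\ge2$. Form a directed graph on the states, in which an instruction $(\epsilon,q',q'')$ at $q$ gives arrows $q\to q'$ and $q\to q''$. Each arrow carries, for each head, a condition on its old and new positions $j,j'$. For inactive heads the condition is $j'=j$. For the active head it is $j'=j+\epsilon$ on the first arrow, and $j'=j$ together with $j+\epsilon\notin[n]$ on the second.

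Replace each arrow by a path of four arrows through new states, the last three of which impose $j'=j$ on all heads. The underlying graph on the states is now simple and has no triangles. Let $\Gamma_n$ be the resulting graph on the configurations. All its out-degrees are at most $1$, so it has an undirected cycle exactly when it has a directed one. For $n\gg0$, this happens exactly when $n\in S$.

The vertices of $G_n$ in column $j$ are $(q,s,j)$ and $(*,s,j)$, where $q$ is a state and $s\in[d]$. We call $s$ the \emph{slot} of the vertex, and put $v_s=(*,s,1)$. The \emph{nonadjacent} pairs are exactly the following:
\begin{enumerate}
\item $(q,s,j')$ and $(q,t,j)$ with $s\ne t$;
\item for each arrow $q\to q'$, the vertices $(q',s,j')$ and $(q,t,j)$, where either $s<t$, or $s=t$ and $j,j'$ satisfy the condition of the arrow for head $s$;
\item $v_s$ and $v_t$, as well as $v_s$ and $(q,t,j)$, with $s\ne t$.
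\end{enumerate}
If one of the conditions on columns used here holds after applying an increasing map, then it held before. So increasing maps send edges to edges. The conditions are also unaffected by deleting one of two consecutive unused columns. For $n>5$ every edge leaves two consecutive columns unused, so the stability index is at most $5$.

The vertices $(*,s,j)$ with $j>1$ are isolated points of $\IN(G_n)$. Let $\Delta$ be obtained by removing them, and let $\Delta'\subseteq\Delta$ be the union of the stars of $v_1,\dots,v_d$. Every intersection of these stars is a cone, so $\Delta'$ is contractible.

A face of $\Delta$ involves at most two states. If it involves two, they are joined by an arrow $q\to q'$, and every slot used by $q'$ is at most every slot used by $q$. Hence at most one slot is used twice, and faces have at most $d+1$ vertices. The faces outside $\Delta'$ are those that use every slot and contain no $v_s$. They have $d$ or $d+1$ vertices. When vertices are ordered by slot, the boundary of such a face with $d+1$ vertices is, modulo $\Delta'$, the difference of two such faces with $d$ vertices. So the chain complex of $(\Delta,\Delta')$ is that of a graph $\Gamma'_n$, shifted by $d-1$.

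The vertices of $\Gamma'_n$ involving one state are the configurations. For an arrow $q\to q'$, the vertices involving both states lie on paths along which $q$ is replaced by $q'$ one slot at a time. The condition of the arrow is equality in all slots but at most one, and is a partial injection in that slot. Therefore each such path either subdivides an edge of $\Gamma_n$ or is attached to a configuration at exactly one end. Every edge of $\Gamma_n$ arises once in this way. Thus $\Gamma'_n$ is homotopy equivalent to $\Gamma_n$, and
\[
\widetilde H_{d-1}(\IN(G_n))\cong H_0(\Gamma_n)\ne0,\qquad\widetilde H_d(\IN(G_n))\cong H_1(\Gamma_n).
\]

By Hochster's formula, the regularity is the largest $i+1$ such that some induced subcomplex of $\IN(G_n)$ has $\widetilde H_i\ne0$. Since $\dim\IN(G_n)\le d$, the group $\widetilde H_d$ of a subcomplex embeds in $\widetilde H_d(\IN(G_n))$. So the regularity is $d+1$ if $H_1(\Gamma_n)\ne0$, and $d$ otherwise.
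\end{proof}

\section{Decision problems}\label{sec:undec}

Fix a prime field. We specify a chain by integers $c,r$ and finitely many forms in $R_r$, whose images generate $I_n$ for $n\ge r$. Recall that $\Sigma^0_2$ is the class of properties of the form $\exists x\,\forall y\,P$ with $P$ decidable.

\begin{thm}\label{thm:undec}
Each of the following properties of a chain is $\Sigma^0_2$-complete, and in particular undecidable:
\begin{enumerate}
\item $R_n/I_n$ is Cohen--Macaulay for $n\gg0$;
\item $\reg(R_n/I_n)$ is eventually linear;
\item $\pd(R_n/I_n)$ is eventually linear.
\end{enumerate}
This remains true for \textup{(ii)} and \textup{(iii)} when $c=1$, and for \textup{(ii)} when the ideals are edge ideals.
\end{thm}

\begin{proof}
The invariants of each $R_n/I_n$ are computable, so the properties lie in $\Sigma^0_2$. Deciding whether a Turing machine prints only finitely many symbols is $\Sigma^0_2$-complete \cite[Chapter~IV]{So}. Given a Turing machine, let $S$ be the set of even $n$ such that it prints at step $\lfloor\log_2n\rfloor$. This set is decidable in space $O(\log n)$. The machine prints finitely often if and only if $S$ is finite, which holds if and only if $\one_S$ is eventually linear.

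Now apply Theorem~\ref{thm:realize} with $A_n=(1-\one_S(n))$, and Theorems~\ref{thm:one-row} and~\ref{thm:edge} with $S$. The machines are explicit, and we have bounded the stability index in each case. The forms of Lemma~\ref{lem:forms} can be found by a search.

It remains to make the choice of $K$ in Section~\ref{sec:one-row} effective. For this, it suffices to compute a bound $b_0$ for the regularity along the chain $J'_n=J_{n+1}\cap R_n$. Compute a Gr\"obner basis of $J'_r$ for $r=e+2,e+3,\dots$, until its images form a Gr\"obner basis of $J'_n$ for all $r\le n\le2r$. The search ends by (F1) and (F2). Any two images come from at most $2r$ columns, so by Buchberger's criterion the images then form a Gr\"obner basis for all $n\ge r$. If $D$ bounds their degrees, then the multigraded local cohomology of $R_n/\ini(J'_n)$ vanishes in multidegrees with an entry $\ge D$, and in those with more than $e+1$ nonzero entries. Both statements follow from the \v Cech complex, the second because $\fb_n\subseteq\ini(J'_n)$. Hence $b_0=(e+1)D$ works for $n\ge r$.
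\end{proof}

\section{Appendix}

We prove the two normal forms stated in Section~\ref{sec:pre}. In both cases a clock excludes the cycles that could arise from configurations not reachable from the initial one.

\begin{proof}[Proof of Lemma~\ref{lem:tape}]
After adding an identity block, we may index $A_n$ by $\Lambda^n$ for a finite alphabet $\Lambda$. By tape compression, an entry of $B_n=1-A_n$ can be computed from its two indices on $n$ cells with several tracks. Deterministic steps are special cases of our instructions, and unsuccessful moves detect the ends of the tape.

For $v\in\Lambda^n$, let $\omega_v$ be the configuration with a distinguished state $q_0$, the head in cell $1$, the word $v$ on the first track, and blanks on the other tracks. Starting in state $q_0$, the machine runs through three phases, which use disjoint sets of states.
\begin{enumerate}
\item It goes to the left end, sweeps the tape to erase all tracks but the first, and returns. Let $v$ be the word on the first track.
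\item It runs through all $v'\in\Lambda^n$ and computes $b=(B_n)_{v',v}$, which is stored in the state. For each $v'$ it branches. With coefficient $1$ it continues the loop, and with coefficient $b$ it enters phase (iii). After the loop it halts.
\item It copies $v'$ to the first track, erases the others, and enters $\omega_{v'}$.
\end{enumerate}
Phases (i) and (iii) consist of a fixed number of sweeps, so they end wherever they are started.

A correctly started phase (ii) takes $2^{O(n)}$ steps. Reserve a further track for a number in a sufficiently large base, and increase this number by $1$ before each step of that phase. To do so, the machine marks the current cell, goes to the left end, adds $1$ in a sweep to the right end, and sweeps back until it meets a mark, which it erases. It halts if the number overflows or no mark is found. This routine ends from every configuration, and nothing else in phase (ii) changes the number. So no infinite path stays in phase (ii), while correctly started runs are unaffected.

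It follows that every cycle passes through the state $q_0$ and hence through a sweep. The machine is therefore restless. Moreover, the submatrix of $P_n$ indexed by the configurations with state different from $q_0$ is nilpotent. Taking a Schur complement gives $\det(1-P_n)=\det(1-P'_n)$, where $P'_n$ is the operator of first return to the state $q_0$. It sends every configuration with state $q_0$ and first track $v$ to $\sum_{v'}(B_n)_{v',v}\,\omega_{v'}$. Hence $\det(1-P'_n)=\det(1-B_n)=\det A_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Regard the heads as counters with values in $[n]$. We use the standard simulation of Turing machines by counter machines \cite{FMR}. For $n\gg0$, a work tape of length $O(\log n)$ splits into a bounded number of blocks, each of which fits in one counter. Its digits are accessed by doubling and halving, and the value $n$ is obtained by moving a head to the right end. This yields a counter machine and an integer $e$ with the following property for $n\gg0$. Started in its initial state with all heads in cell $1$, the machine reaches an accepting state if and only if $n\in S$, and it then does so within $n^e$ steps. We may assume that the accepting and initial states differ.

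Add $e+1$ heads, read as the digits of a number in base $n$. Increase this number before each step of the old machine, and halt on overflow. From the accepting state, move all heads to cell $1$ and enter the initial state. The routines for increasing and resetting end from every configuration. Hence every cycle passes through the accepting state, and then through the initial configuration. For $n\gg0$, a cycle therefore exists exactly when $n\in S$. For $n\ge2$, the clock moves a head right after the initial configuration, so the machine is restless.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJ} I. Anwar, M. Ghayas, and A. Javed, \emph{Cohen--Macaulayness of $\mathrm{Inc}(\mathbb N)$-invariant chains of edge ideals}, arXiv:2609.03566.

\bibitem{AH07} M. Aschenbrenner and C. J. Hillar, \emph{Finite generation of symmetric ideals}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5171--5192.

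\bibitem{BDHM} G. Buntrock, C. Damm, U. Hertrampf, and C. Meinel, \emph{Structure and importance of logspace-MOD class}, Math. Systems Theory \textbf{25} (1992), 223--237.

\bibitem{Co67} D. E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra \textbf{5} (1967), 267--273.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{FMR} P. C. Fischer, A. R. Meyer, and A. L. Rosenberg, \emph{Counter machines and counter languages}, Math. Systems Theory \textbf{2} (1968), 265--283.

\bibitem{GI} D. Gottesman and S. Irani, \emph{The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems}, Theory Comput. \textbf{9} (2013), 31--116.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung, and T. N. Trung, \emph{Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1837--1844.

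\bibitem{HRV} U. Hertrampf, S. Reith, and H. Vollmer, \emph{A note on closure properties of logspace MOD classes}, Inform. Process. Lett. \textbf{75} (2000), 91--93.

\bibitem{HS12} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}, Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HHLNN} T. Q. Hoa, D. T. Hoang, D. V. Le, H. D. Nguyen, and T. T. Nguyen, \emph{Asymptotic depth of invariant chains of edge ideals}, arXiv:2409.06252.

\bibitem{HKL} D. T. Hoang, M. Koley, and D. V. Le, \emph{Invariant chains of graphs}, arXiv:2608.17354.

\bibitem{HNT} D. T. Hoang, H. D. Nguyen, and Q. H. Tran, \emph{Asymptotic regularity of invariant chains of edge ideals}, arXiv:2212.06621.

\bibitem{JLR} M. Juhnke-Kubitzke, D. V. Le, and T. R\"omer, \emph{Asymptotic behavior of symmetric ideals: A brief survey}, arXiv:2009.03617.

\bibitem{LNNR1} D. V. Le, U. Nagel, H. D. Nguyen, and T. R\"omer, \emph{Codimension and projective dimension up to symmetry}, Math. Nachr. \textbf{293} (2020), 346--362.

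\bibitem{LNNR2} D. V. Le, U. Nagel, H. D. Nguyen, and T. R\"omer, \emph{Castelnuovo--Mumford regularity up to symmetry}, Int. Math. Res. Not. IMRN (2021), 11010--11049.

\bibitem{LN} D. V. Le and H. D. Nguyen, \emph{On regularity and projective dimension of invariant chains of monomial ideals}, arXiv:2206.15141.

\bibitem{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{Mu} S. Murai, \emph{Betti tables of monomial ideals fixed by permutations of the variables}, arXiv:1907.09727.

\bibitem{NR17} U. Nagel and T. R\"omer, \emph{Equivariant Hilbert series in non-noetherian polynomial rings}, J. Algebra \textbf{486} (2017), 204--245.

\bibitem{Ra} C. Raicu, \emph{Regularity of $\mathfrak S_n$-invariant monomial ideals}, arXiv:1909.04650.

\bibitem{So} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

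\bibitem{Va} L. G. Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\end{thebibliography}

\end{document}
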